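# The numbers of Hamilton cycles, perfect matchings and spanning trees in a random graph are log-normal down to the hitting time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Janson found the limiting distributions of the numbers of Hamilton cycles, perfect matchings and spanning trees in random graphs of density at least of order $n^{-1/2}$. We prove that all three counts are asymptotically log-normal down to their existence thresholds, both in $G(n,p)$ and in $G(n,m)$, and at the hitting time of the random graph process. This answers a question of Glebov and Krivelevich. Addressing a problem of Frieze, we also show that the first Hamiltonian graph of the process has $n!\,p^n\exp\big(-n/d-5n/(3d^2)+O(n/d^3)\big)$ Hamilton cycles, where $p$ is its density and $d=np$.

## 1. Introduction

Let $\mathcal H$ be one of the following families of subgraphs of $K_n$, and let $X(G)$ be the number of its members contained in $G$. Each member has $h$ edges and minimum degree $r$. The constants $\alpha,\beta,\kappa$ appear in the results.

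| $\mathcal H$ | $h$ | $r$ | $\alpha$ | $\beta$ | $\kappa=\alpha^3/12+\beta^2/4$ |
|---|---|---|---|---|---|
| Hamilton cycles | $n$ | 2 | 2 | 2 | $5/3$ |
| perfect matchings ($n$ even) | $n/2$ | 1 | 1 | 1 | $1/3$ |
| spanning trees | $n-1$ | 1 | 2 | 1 | $11/12$ |

Write $N=\binom n2$ and $d=np$. In $G(n,m)$, put $p=m/N$.

### Previous results

Janson [11] proved that $X(G(n,p))$ is asymptotically log-normal when $p=\Omega(n^{-1/2})$ and $p$ is bounded away from 1. In $G(n,m)$ he obtained a normal limit for $m\gg n^{3/2}$ and a log-normal limit for $m\asymp n^{3/2}$. Gao [7] gave a shorter approach that covers further families. For constant $p$, Ferber, Montealegre and Vu [5] proved a law of the iterated logarithm for Hamilton cycles, and James, Larson, Montealegre and Salmon [10] did so for spanning trees. These arguments use moments of $X$. For $p\ll n^{-1/2}$ the moments are dominated by atypical graphs, even when the number of edges is fixed.

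For sparser graphs, Cooper and Frieze [3] showed that there are $(\log n)^{n-o(n)}$ Hamilton cycles at the hitting time. The best previous estimate is that of Glebov and Krivelevich [8]: with high probability (whp) there are $n!\,p^ne^{o(n)}$ Hamilton cycles, above the threshold and at the hitting time. They asked for an extension of Janson's distributional result to smaller $p$ [8, §3]. Frieze [6, §2.2] asks for the $o(n)$ term at the hitting time to be determined as accurately as possible.

### New results

For a graph with $m$ edges and degrees $d_v$, define
$$T(G)=\frac12\sum_v\Big(d_v-\frac{2m}n\Big)^2-m\Big(1-\frac mN\Big),\qquad\text{and put}\qquad \sigma^2=\frac{\beta^2n(1-p)^2}{2d^2}.$$

**Theorem 1.** For each of the three families there is a deterministic $\nu=\nu(n,p)$ with the following properties. Assume that $d\ge\log n+(r-1)\log\log n-O(1)$ and $\limsup p<1$.

1. In $G(n,m)$, conditioned on $X>0$,
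$$\log X=\nu-\frac{\beta\,T(G)}{d^2}+O_{\mathbb P}\Big(\sqrt{n/d^3}\Big)\qquad\text{and}\qquad\frac{\log X-\nu}{\sigma}\Rightarrow\mathcal N(0,1).$$
2. Let $\tau$ be the first step of the random graph process at which $X>0$. Both conclusions of part 1 hold at step $\tau$, with $p=\tau/N$.
3. In $G(n,p)$, conditioned on $X>0$,
$$\frac{\log X-\nu}{\alpha\sqrt{(1-p)/(2p)}}\Rightarrow\mathcal N(0,1).$$
4. The centring satisfies
$$\nu=\log\big(|\mathcal H|p^h\big)-\frac{\alpha^2(1-p)}{4p}-\frac{\kappa n}{d^2}+O\Big(\frac n{d^3}+\frac1d\Big).$$

The lower bound on $d$ is optimal, since it says exactly that $\mathbb P(X>0)$ is bounded away from 0. The theorem has the following consequences.

* At the hitting time for Hamiltonicity, with $p=\tau/N$, whp
$$X=n!\,p^n\exp\Big(-\frac nd-\frac{5n}{3d^2}+O\Big(\frac n{d^3}\Big)\Big).$$
Moreover $\log X-\nu(n,\tau/N)$ is asymptotically Gaussian with standard deviation $\sqrt{2n}/\log n$.
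* Janson's centring in $G(n,p)$ consists of the first two terms in part 4. It is correct if and only if $p\gg n^{-2/3}$.
* In $G(n,m)$, the single degree statistic $T$ governs the fluctuations of all three counts.

We define $\nu$ as an expectation and do not evaluate it in closed form. The explicit terms of part 4 can replace it in the central limit theorem for $G(n,m)$ when $d\gg n^{1/4}$, and for $G(n,p)$ when $d\gg n^{1/5}$. In both models the conditional median of $\log X$ can replace it throughout the range.

### Method

We give non-edges a tiny weight and estimate the influence of one edge on the logarithm of the weighted count. An entropy and switching argument, inspired by Johansson, Kahn and Vu [13], shows that influences are $O(1/d)$, even after a few edges have been forced. We then exchange the neighbourhoods of two vertices and apply the Efron–Stein inequality. Doing this twice turns the crude bound into an asymptotic formula with error $O(d^{-2})$. Finally we remove the weights with Pósa rotations [15], in the spirit of [4, 8].

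## 2. Set-up

In Sections 2–6, $G=G(n,p)$ with $0.9\log n\le d\le n$, and $n$ is large. All constants are uniform in this range. We identify graphs with their edge sets. Let $\xi_e=1_{e\in G}$, let $\Gamma(v)$ be the neighbourhood of $v$, and put $\delta_v=(d_v-d)/d$. For each fixed $q$ we have $\|\delta_v\|_q=O(d^{-1/2})$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(e^{-cd}+n^{-K})$ for some $c>0$ and every $K$. This notion allows union bounds over $d^{O(1)}$ events, and over $n^{O(1)}$ events when $d\ge\log^2n$. By Chernoff's bound, w.o.p. all degrees are at most $10d$.

We write $g=O_2(t)$ if $\|g1_\Omega\|_2=O(t)$ for some event $\Omega$ that holds w.o.p. If $\|g\|_4$ and $1/t$ are at most $d^{O(1)}$, this implies $\|g\|_2=O(t)$.

Let $D_fg=g(G+f)-g(G-f)$. Cauchy–Schwarz on the event $d_z\le10d$ shows that
$$\max_b\|g_b(G+zb)\|_2\le t\quad\Longrightarrow\quad\sum_{b\in\Gamma(z)}|g_b|=O_2(dt).\tag{1}$$
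To check the hypothesis we use $\|g(G+f)\|_2\le\|g\|_2+\|D_fg\|_2$.

The Efron–Stein inequality gives $\operatorname{Var}g\le p\sum_f\|D_fg\|_2^2$. We also need a local version.

**Lemma 2 (swapping).** Let $g^*(G)$ be the value of $g$ on the graph obtained from $G$ by transposing the vertices $v$ and $w$. Then
$$\|g-g^*\|_2^2\le4p\sum_{f:\,|f\cap\{v,w\}|=1}\|D_fg\|_2^2.$$

*Proof.* Condition on all pairs not in the sum. The transposition fixes these pairs and preserves the conditional law. So $g$ and $g^*$ have the same conditional mean and variance. Apply Efron–Stein conditionally. ∎

Put $L=\log^{10}n$ and $\varepsilon=e^{-L}$. Let $a_e=1$ for $e\in G$ and $a_e=\varepsilon$ otherwise. The *weight* of an edge set is the product of its $a_e$. Define
$$W(F)=\sum_{H\in\mathcal H,\ H\supseteq F}\ \prod_{e\in H\setminus F}a_e,\qquad Z=W(\emptyset),\qquad \nu(n,p)=\mathbb E\log Z.$$

Call $F$ *admissible* if it lies in some member of $\mathcal H$. For admissible $F$, let $\mu_F$ be the probability measure on $\{H\supseteq F\}$ proportional to weight. Put
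$$k_F=\mathbb E_{\mu_F}|H\setminus(G\cup F)|,\qquad u_F(f)=W(F+f)/W(F)\quad(f\notin F).$$
We omit the subscript when $F=\emptyset$. Then $\mu_F(f\in H)=a_fu_F(f)$, and
$$D_f\log W(F)=\begin{cases}\log\big(1+(1-\varepsilon)u_F(f)\big),&f\notin G,\\-\log\big(1-(1-\varepsilon)u_F(f)\big),&f\in G.\end{cases}\tag{2}$$
This difference always lies in $[0,L]$. Our main estimate is the following.

**Proposition 3.** Let $e=xy$, $D=D_e\log Z$, $Y=1-\exp(-D)$ and $\gamma=h/(Np)$. Let $\eta$ be the value of $\delta_x+\delta_y$ in $G+e$.

(a) W.o.p. $D=O(1/d)$, and
$$\Big\|D-\frac\alpha d+\frac\beta d(\delta_x+\delta_y)\Big\|_2=O(d^{-2}).$$

(b) $\mathbb EY=\gamma+O(d^{-4})$ and $\mathbb E[(Y-\gamma)\eta]=-2\beta(1-p)/d^2+O(d^{-3})$.

Note that $Y$ does not depend on $\xi_e$, and that $Y=(1-\varepsilon)\mu(e\in H)$ when $e\in G$. Summing over $e$ gives
$$Np\,\mathbb EY=(1-\varepsilon)(h-\mathbb Ek).\tag{3}$$
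A binomial computation gives $\mathbb E\eta=O(1/d)$ and $\mathbb E\eta^2=2(1-p)/d+O(d^{-2})$.

## 3. Influences are $O(1/d)$

In Sections 3 and 4, $\mathcal H$ consists of Hamilton cycles or of perfect matchings. Its members are then $r$-regular, and $\alpha=\beta=r$.

For admissible $F$ with $|F|\le3$ we always have
$$|\log W(F)-\log Z|=O(L).\tag{4}$$
Indeed, $W(F)\le\varepsilon^{-3}Z$. Conversely, permuting at most 12 vertices turns any $H$ into a member containing $F$. This changes $O(1)$ edges, and the map is at most $n^{O(1)}$-to-one.

**Lemma 4.** W.o.p. $\log Z\ge\frac{rn}2\log d-Cn$.

*Proof.* For even $n$ a Hamilton cycle is a union of two perfect matchings, so $Z_{\rm cycles}\le Z_{\rm matchings}^2$. It therefore suffices to treat cycles. Changing the edges at one vertex changes $\log Z$ by at most $2L$. By Azuma's inequality it suffices to prove $\mathbb E\log Z\ge n\log d-O(n)$.

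Let $q=\lceil n/\sqrt d\rceil$. We first show that $G(q,p)$ can be covered by $O(n/L)$ disjoint paths in expectation. Take a random digraph with loops on $q$ vertices, with arc probability $p/2$. Its underlying graph can be coupled to lie in $G(q,p)$. Put $s=\lceil q/L\rceil$.

Suppose no permutation uses at least $q-s$ arcs. König's theorem then gives sets $A,B$ with $|A|+|B|=q+s$ and no arc from $A$ to $B$. The smaller set has size $i\ge s$, and the larger has size at least $q/2$. This has probability at most
$$\sum_{i\ge s}2(eL)^{2i}e^{-i\sqrt d/4}=o(1/L).$$
Otherwise choose such a permutation uniformly at random. The law of the digraph is invariant under permuting the heads of the arcs, so the chosen permutation is uniformly distributed. It has at most $1+\log q$ cycles in expectation. The digraph is covered by at most $s$ paths plus one for each cycle, which proves the claim.

Now grow a path in $K_n$ from vertex 1. At each step choose an unvisited vertex with probability proportional to the edge weight, and stop when $q$ vertices remain. Let $B_j$ be the total weight available when $j$ vertices are unvisited. Let $Q$ be the largest weight of a completion of the path to a Hamilton cycle. Then $2Z\ge\mathbb E_{\rm path}\big[Q\prod_{q<j<n}B_j\big]$, so by Jensen's inequality
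$$\mathbb E\log(2Z)\ge\mathbb E\log Q+\sum_{q<j<n}\mathbb E\log B_j.$$
Each step examines only new pairs. Thus $B_j\ge jp/2$ except with probability $e^{-\sqrt d/8}$, and $B_j\ge\varepsilon$ always. This gives $\mathbb E\log B_j\ge\log(jp)-O(1)$, so the sum is at least $n\log d-O(n)$. The remaining vertices induce a copy of $G(q,p)$, so $\mathbb E\log Q\ge-O(n)$ by the claim. ∎

Let $\Omega_0$ be the event that the bound of Lemma 4 holds and all degrees are at most $10d$.

For a matching $H$, let $\varphi_H(z)$ be the partner of $z$. For a cycle $H$, let $\varphi_H(z)$ be the predecessor of $z$, where cycles are oriented by any fixed rule. Put $\pi(z,b)=\mu_F(\varphi_H(z)=b)$.

**Lemma 5.** There is a constant $K$ such that, on $\Omega_0$, every admissible $F$ with $|F|\le3$ satisfies $k_F=O(n/L)$ and
$$\sum_{(z,b)\in\mathcal G}\pi(z,b)\ge0.9n,\qquad\text{where }\ \mathcal G=\{(z,b):zb\in G,\ \pi(z,b)\le K/d\}.$$

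*Proof.* The entropy of $\mu_F$ is $\log W(F)+Lk_F$. We have $\sum_z\operatorname{Ent}(\varphi_H(z))\ge\frac2r\operatorname{Ent}(\mu_F)$, by subadditivity for cycles and by Shearer's inequality for matchings. By (4),
$$\sum_z\operatorname{Ent}(\varphi_H(z))\ge n\log d-O(n)+Lk_F.$$
Let $\lambda(z,b)=1/(20d)$ if $zb\in G$, and $\lambda(z,b)=1/(2n)$ otherwise. Each row sum of $\lambda$ is at most 1. Hence
$$0\le\sum_{z,b}\pi\log\frac\pi\lambda\le n\log(20d)+2(k_F+3)\log(2n)-\sum_z\operatorname{Ent}(\varphi_H(z))\le O(n)-\frac{Lk_F}2.$$
So $k_F=O(n/L)$, and the pairs with $zb\notin G$ have total $\pi$-mass $o(n)$.

Each term $\pi\log(\pi/\lambda)$ is at least $-\lambda$, so the positive terms sum to $O(n)$. The pairs with $zb\in G$ and $\pi>K/d$ therefore have mass $O(n/\log K)$. Take $K$ large. ∎

**Lemma 6.** Fix an admissible $F$ with $|F|\le3$, and $e\in F$. Then w.o.p. $W(F)\le(C/d)\,W(F-e)$.

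*Proof.* Let $e=xy$, and orient each cycle containing $F$ so that $y$ follows $x$. Fix $A\subseteq[n]\setminus V(F)$. For distinct $z,b\in A$, call $H\supseteq F$ *compatible with* $(z,b)$ if $\varphi_H(z)=b$ and no edge of $H-zb$ joins $\{x,y,z\}$ to $A$. Let $U_A(z,b)$ be the sum of the weights of $H\setminus(F+zb)$ over all compatible $H$. Set $U_A=0$ on all other pairs.

For compatible $H$, the graph $H'=H-xy-zb+yz+xb$ belongs to $\mathcal H$ and contains $F-e$. Given $H'$, there are at most four choices for $(z,b)$, and each determines $H$. Therefore
$$4W(F-e)\ge\sum_{z\in\Gamma(y),\ b\in\Gamma(x)}U_A(z,b).\tag{5}$$

*Step 1: $U_A$ is large on many edges.* Fix $G\in\Omega_0$ and choose $A$ uniformly at random. Put
$$M_A=\sum_{(z,b)\in\mathcal G}U_A(z,b)/W(F).$$
Each summand is at most $\pi(z,b)\le K/d$, and $M_A\le n$. For each $H$ and all but $O(1)$ vertices $z$, the probability that $z$ and $\varphi_H(z)$ lie in $A$ and $H$ is compatible with them is at least $2^{-5}$. Lemma 5 gives $\mathbb E_AM_A\ge n/40$. So $M_A\ge n/80$ for at least a $1/80$ fraction of the sets $A$.

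Put $\theta=W(F)/(1600d)$, and call a pair *large* if $U_A(z,b)\ge\theta$. As $|\mathcal G|\le10dn$, the other pairs contribute at most $n/160$ to $M_A$. Thus, with $c_1=1/(160K)$, at least a $1/80$ fraction of the sets $A$ satisfy:
$$\text{at least }c_1nd\text{ ordered pairs }(z,b)\text{ with }zb\in G\text{ are large.}\tag{6}$$

*Step 2: $U_A$ is large on many pairs.* Now fix $A$ and let $G$ be random. For $z\in A$, let $B_z$ consist of the $\lfloor c_1n/8\rfloor$ vertices $b\in A\setminus\{z\}$ with the largest values $U_A(z,b)$. Break ties by label, and take all of $A\setminus\{z\}$ if it is smaller.

The set $B_z$ is independent of the edges from $z$ to $A$. So w.o.p. $|B_z\cap\Gamma(z)|\le c_1d/4$. By Markov's inequality, w.o.p. this fails for at most $c_1n/40$ vertices $z$, which we call exceptional.

Suppose that $\Omega_0$ and (6) also hold. The exceptional vertices $z$ account for at most $c_1nd/4$ of the pairs in (6). So do the vertices $z$ with at most $c_1d/4$ such pairs. Hence at least $c_1n/20$ non-exceptional vertices $z$ have more than $c_1d/4$ such pairs. For each of these $z$, some $b\notin B_z$ gives a large pair, so every $b\in B_z$ does. Thus at least $c_2n^2$ pairs are large, for a constant $c_2>0$.

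*Step 3: sampling at $x$ and $y$.* Let $P$ consist of the $\lceil c_2n^2\rceil$ pairs with the largest values of $U_A$, with ties broken by label. In the situation of Step 2, all pairs in $P$ are large, and in particular $P\subseteq A^2$.

The whole array $U_A$, and hence $P$, is independent of the edges from $\{x,y\}$ to $A$. Condition on a value $P\subseteq A^2$. At least $c_2n/2$ rows of $P$ have at least $c_2n/2$ entries. W.o.p. $\Gamma(y)$ contains $\lceil c_2d/4\rceil$ of these rows. Fix that many. W.o.p. each of them has at least $c_2d/4$ entries in $\Gamma(x)$.

We have shown that for each fixed $A$, w.o.p. (6) implies that $\Gamma(y)\times\Gamma(x)$ contains at least $(c_2d/4)^2$ large pairs. By Markov's inequality, w.o.p. this implication fails for less than a $1/80$ fraction of the sets $A$. By Step 1, some $A$ satisfies both (6) and the implication. Then (5) gives $4W(F-e)\ge(c_2d/4)^2\theta$, as required. ∎

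Combining Lemma 6 with (2), for admissible $F$ with $|F|\le2$ and $f\notin F$ we have w.o.p.
$$u_F(f)\le C/d\qquad\text{and}\qquad D_f\log W(F)=u_F(f)+O(d^{-2}).\tag{7}$$
In particular $\|D_f\log W(F)\|_2=O(1/d)$ for every $f$.

Since $u_F(f)$ decreases with $\xi_f$, (7) also holds w.o.p. conditionally on $f\in G$. So w.o.p. it holds simultaneously for all edges of $G\setminus F$ at a given vertex.

## 4. Proof of Proposition 3 for cycles and matchings

Let $\rho_F(z)\in[0,2]$ be the $\mu_F$-expected number of edges of $H\setminus(G\cup F)$ at $z$. Put $r_z=r-\deg_F(z)$. Regularity gives the exact identity
$$\sum_{b:\ zb\in G\setminus F}u_F(zb)=r_z-\rho_F(z).\tag{8}$$

We claim that
$$\mathbb E\rho(z)=2\,\mathbb Ek/n=O(d^{-5}).\tag{9}$$
For $d\le\log^2n$ this follows from Lemma 5. For larger $d$, w.o.p. (7) holds for all $f$ at once, and then $k\le\varepsilon n^2$.

**First swap.** We show that for $|F|\le1$, any vertex $z$, and $w\notin V(F)\cup\{z\}$,
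$$u_F(zw)=r_z/d+O_2(d^{-3/2}).\tag{10}$$
This is trivial if $r_z=0$. Otherwise, for $b\notin V(F)\cup\{z\}$, put
$$g_b=\log W(F+zb)-\log W(F+zw).$$
Lemma 2, applied to the transposition of $b$ and $w$, gives $\|g_b\|_2=O(d^{-1/2})$. Also $\|D_{zb}g_b\|_2=O(1/d)$. When the bounds (7) hold,
$$|u_F(zb)-u_F(zw)|\le(C/d)|g_b|.$$
Substitute this in (8) and use (1). The at most two terms with $b\in V(F)$ are $O(1/d)$ w.o.p., and $d_z=d+O_2(\sqrt d)$. We obtain
$$d\,u_F(zw)=r_z-\rho_F(z)+O_2(d^{-1/2}).$$
By (9), this proves (10) for $F=\emptyset$.

For $F=\{xy\}$ it remains to show that $\mathbb E\rho_F(z)=O(1/d)$, which gives $\|\rho_F(z)\|_2=O(d^{-1/2})$. Name the endpoints so that $y\ne z$. Neither $\rho_F(z)$ nor $D=D_{xy}\log Z$ depends on $\xi_{xy}$, so we may condition on $xy\in G$. Then $u(xy)=\mu(xy\in H)$, and hence
$$u(xy)\,\rho_F(z)\le\rho(z).$$
The case $F=\emptyset$ gives $\|D-r/d\|_2=O(d^{-3/2})$. By Chebyshev's inequality, $u(xy)\ge1-\exp(-D)\ge1/(2d)$ except with probability $O(1/d)$. By symmetry among the choices of $y$,
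$$\mathbb E[\rho(z)\mid xy\in G]\le\frac{\mathbb E[d_x\rho(z)]}{(n-2)p}=O(d^{-5}).$$
Thus $\mathbb E\rho_F(z)=O(1/d)+O(d^{-4})$, and (10) follows.

**Second swap.** For $b\notin\{x,y\}$, put
$$g=\log W(xy)-(r-1)\delta_x-r\delta_b.$$
If $f=xw$ or $f=bw$ with $w\notin\{x,y,b\}$, then (7) and (10) give $\|D_fg\|_2=O(d^{-3/2})$. For $f=xy$ and $f=by$ we have $\|D_fg\|_2=O(1/d)$. Lemma 2, applied to the transposition of $x$ and $b$, shows that
$$\omega_b:=g^*-g=\log\frac{u(by)}{u(xy)}+\delta_b-\delta_x\qquad\text{satisfies}\qquad\|\omega_b\|_2=O(1/d).$$
Also $\|D_{yb}\omega_b\|_2=O(1/d)$. Put $\omega_x=0$.

W.o.p. all $\delta_v$ lie in $[-1,9]$, and every $b\in\Gamma(y)$ satisfies
$$\big|u(by)-u(xy)e^{\delta_x-\delta_b}\big|=O(|\omega_b|/d).$$
Summing over $b$ and using (1), (8) and (9) gives
$$u(xy)\,e^{\delta_x}\sum_{b\in\Gamma(y)}e^{-\delta_b}=r+O_2(1/d).$$
Given $\Gamma(y)$, the sum $\sum_{b\in\Gamma(y)}\delta_b$ has mean and variance $O(d_y/d)$. By (1), $\sum_{b\in\Gamma(y)}\delta_b^2=O_2(1)$. Therefore $\sum_{b\in\Gamma(y)}e^{-\delta_b}=d_y+O_2(1)$, and
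$$d\,u(xy)\,e^{\delta_x}(1+\delta_y)=r+O_2(1/d).$$
Multiply by $1-\delta_x-\delta_y$ and use $\delta_v^2=O_2(1/d)$. This gives
$$u(xy)=\frac rd(1-\delta_x-\delta_y)+O_2(d^{-2}).$$
Together with (7), this proves (a).

The first claim of (b) follows from (3) and (9). For the second, let $\delta_x^+$ be the value of $\delta_x$ in $G+e$. Multiply (8), with $F=\emptyset$ and $z=x$, by $(1-\varepsilon)\delta_x$ and take expectations:
$$(n-1)p\,\mathbb E[Y\delta_x^+]=(1-\varepsilon)\,\mathbb E[(r-\rho(x))\delta_x]=r\,\mathbb E\delta_x+O(d^{-3}).$$
Here $\gamma=r/((n-1)p)$ and $\mathbb E\delta_x^+=\mathbb E\delta_x+(1-p)/d$. So $\mathbb E[(Y-\gamma)\delta_x^+]=-r(1-p)/d^2+O(d^{-3})$. Adding the same identity for $y$ proves (b). ∎

## 5. Proof of Proposition 3 for trees

We use a theorem of Hoffman, Kahle and Paquette [9, Theorem 1.1]. Let $M$ be the normalised adjacency matrix of the largest component of $G$, with entries $\xi_{vw}/\sqrt{d_vd_w}$. For $d\ge0.9\log n$, all eigenvalues of $M$ other than the top one are $O(d^{-1/2})$, except with probability $O\big(ne^{-1.9d}+\exp(-cd^{1/4}\log n)\big)$. So this holds w.o.p.

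A given vertex lies in a component of order at most $n/2$ with probability at most $\sum_{j\ge1}(ed)^je^{-jd/2}$. Hence w.o.p. $x$ and $y$ lie in the largest component. Also, w.o.p. they and all their neighbours have degree at least $d/2$.

By Kirchhoff's theorem, $u(e)$ is the effective resistance between $x$ and $y$ for the conductances $a_f$. Let $R$ be their effective resistance in $G$. Then $R-\varepsilon n^2R^2\le u(e)\le R$. The upper bound is Rayleigh monotonicity. For the lower bound, insert the unit-current potential of $G$, with values in $[0,R]$ and extended by zero, into
$$u(e)=\max_\phi\Big\{2(\phi(x)-\phi(y))-\sum_{vw}a_{vw}(\phi(v)-\phi(w))^2\Big\}.$$

We expand $R$ as in [14]. The vector $\psi=d_x^{-1/2}1_x-d_y^{-1/2}1_y$ is orthogonal to the top eigenvector of $M$, and $R=\sum_{j\ge0}\langle\psi,M^j\psi\rangle$. So w.o.p.
$$R=\frac1{d_x}+\frac1{d_y}-\frac{2\xi_e}{d_xd_y}+\sum_b\frac1{d_b}\Big(\frac{\xi_{xb}}{d_x}-\frac{\xi_{yb}}{d_y}\Big)^2+O(d^{-5/2}).$$
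By (1), replacing the degrees in the sum by $d$ costs $O_2(d^{-5/2})$. The sum therefore equals $2(1-p)/d^2+O_2(d^{-5/2})$.

By (2), w.o.p. $D=O(1/d)$ and $Y=R-(1-\xi_e)R^2+O(d^{-3})$. Let a superscript $+$ denote values in $G+e$. Then
$$Y=\frac1{d_x^+}+\frac1{d_y^+}-\frac{2p}{d^2}+O_2(d^{-5/2})=\frac{2-\eta+(\delta_x^+)^2+(\delta_y^+)^2}d-\frac{2p}{d^2}+O_2(d^{-5/2}).$$
This gives (a). It also gives the second claim of (b), since $\gamma=2/d$ and $\mathbb E[(\delta_x^+)^2\eta]=O(d^{-2})$.

Suppose $G$ has $j$ components. In a spanning tree of $K_n$ with more than $j-1$ non-edges of $G$, some non-edge can be exchanged for an edge of $G$. Hence
$$\mu\big(|H\setminus G|>j-1\big)\le\varepsilon n^4.\tag{11}$$
So $\mathbb Ek\le\mathbb E(j-1)+\varepsilon n^5=O(nd^{-5})$, and (3) gives the first claim of (b). ∎

## 6. The centring

We prove part 4 of Theorem 1. By Proposition 3(a), the variable $\zeta=Y-\gamma+\beta\eta/d$ satisfies $\|\zeta\|_2=O(d^{-2})$. By (b),
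$$\mathbb E(Y-\gamma)^2=\mathbb E\zeta^2-\frac{2\beta}d\mathbb E[(Y-\gamma)\eta]-\frac{\beta^2}{d^2}\mathbb E\eta^2=\frac{2\beta^2(1-p)}{d^3}+O(d^{-4}).$$
Expand $D=-\log(1-Y)$ about $Y=\gamma$. Since $D\le L$ always and $Y=O(1/d)$ w.o.p.,
$$\mathbb ED=-\log(1-\gamma)+\frac{\beta^2(1-p)}{d^3}+O(d^{-4}).$$
Now $\partial\nu/\partial p=N\,\mathbb ED$ and $\nu(n,1)=\log|\mathcal H|$. Integrating from $p$ to 1 gives
$$\nu=\log|\mathcal H|+N\int_p^1\log\Big(1-\frac h{Nt}\Big)\,dt-\frac{\beta^2n(1-p)^2}{4d^2}+O(n/d^3).$$
The integral term equals
$$h\log p-\frac{h^2}{2N}(p^{-1}-1)-\frac{h^3}{6N^2}(p^{-2}-1)+O(n/d^3).$$
Substituting $h=\alpha n/2+O(1)$ proves part 4. ∎

## 7. Removing the weights

Give the pairs independent uniform labels in $[0,1]$. Let $G(t)$ consist of the pairs with label at most $t$, and let $G_m$ consist of the first $m$ pairs. Put $t_\pm=(\log n\pm2\log\log n)/n$. We use the following classical facts [1, 2].

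* Whp $G(t_-)$ has an isolated vertex and $G(t_+)$ has minimum degree at least 2.
* Whp $\tau$ is the first step at which the minimum degree is at least $r$. From now on we take this as the definition of $\tau$.
* The variable $n\tau/N-\log n-(r-1)\log\log n$ has a Gumbel limit.

**Lemma 7.** For each $a>0$ there are a constant $C_a$ and an interval $I$ of integers $m\sim\frac12n\log n$ such that every set $\mathcal B$ of graphs satisfies
$$\mathbb P(G_\tau\in\mathcal B)\le a+C_a\max_{m\in I}\mathbb P(G_m\in\mathcal B).$$

*Proof.* Choose $I$ of length $O_a(n)$ with $\mathbb P(\tau\notin I)\le a/2$. At the start of $I$, the expected number of vertices of degree at most $r$ is $O_a(\log n)$. So, except with probability $a/2$, this number is at most $C\log n$ throughout $I$, where $C$ depends on $a$.

Given $G_m$, its last edge is uniform among its $m$ edges. If $\tau=m$, that edge meets a vertex of degree $r$. Thus $\mathbb P(\tau=m\mid G_m)\le rC\log n/m=O_a(1/n)$ whenever the bound above holds for $G_m$. Sum over $m\in I$. ∎

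**Lemma 8.** In each of the three models of Theorem 1, whp either $G$ has minimum degree less than $r$, or $(1-n^{-2})Z\le X\le Z$.

*Proof.* Always $X\le Z$. For trees, minimum degree at least 1 implies connectivity whp, and (11) applies. Now consider cycles and matchings.

*Expansion.* Let $\Gamma(S)$ denote the external neighbourhood of $S$, and put $\ell=\lceil\log^7n\rceil$. We claim that whp every graph of the process with minimum degree at least $r$ satisfies
$$|\Gamma(S)|\ge r|S|\ \text{ for }|S|<\ell,\qquad|\Gamma(S)|\ge4|S|\ \text{ for }\ell\le|S|\le n/100.\tag{12}$$
Both properties are increasing. The second fails in $G(t_-)$ with probability at most
$$\sum_{\ell\le s\le n/100}\ \sum_{j<4s}\binom ns\binom nj(st_-)^je^{-t_-s(n-5s)}\le\sum_{\ell\le s\le n/100}4s\Big(\frac{Cn^{5s/n}\log^6n}s\Big)^s=o(1).$$

For the first, it suffices to consider graphs between $G(t_-)$ and $G(t_+)$. A minimal violating set $S$ has size $s\ge2$. The set $S\cup\Gamma(S)$ has size $j\le3s$, and it is connected by minimality. No edge of $G(t_-)$ joins $S$ to its complement. The probability that such sets exist is at most
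$$\sum_{2\le s<\ell}\ \sum_{s\le j\le3s}\binom nj2^jj^{j-2}t_+^{j-1}e^{-t_-s(n-j)}\le\sum_{s\ge2}3sn\Big(\frac{C\log^5n}n\Big)^s=o(1).$$

*Few heavy pairs.* Call a pair $e$ *heavy* if $W(e)>Z$, and *light* otherwise. Edges of $G$ are light. If $e$ is heavy, then $\mu(e\in H)>1/2$ in $G+e$. Any graph has at most $2n$ edges with this property.

Adding a uniform non-edge to $G_m$ gives $G_{m+1}$ with a uniformly chosen marked edge. So $G_m$ has at most $2nN/(m+1)=o(n^2)$ heavy pairs in expectation. Whp there are fewer than $10^{-5}n^2$. The same holds in $G(n,p)$ by conditioning on the number of edges, and in $G_\tau$ by Lemma 7.

*Rotations.* Assume (12) and this bound on heavy pairs. Let $H\in\mathcal H$ contain a pair $xy\notin G$. Put $P=H-xy$ and call $x,y$ its *ends*. A *rotation* fixing $y$ adds an edge $xz\in G\setminus P$ and deletes an edge $zx'\in P$, so that the result is a member of $\mathcal H$ with the edge $x'y$ removed. This is possible for every such edge $xz$ with $z\ne y$. Rotations never decrease the weight.

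We claim that at most $4\ell$ rotations produce a light pair of ends. Suppose not. In particular, no pair of ends reached in this way is an edge of $G$.

Let $E_i$ be the set of ends other than $y$ reached by at most $i$ rotations fixing $y$, where $i\le2\ell$. Take $z\in\Gamma(E_i)$, so that $z\ne y$. Choose $x'\in E_i$ adjacent to $z$ in $G$, and a corresponding rotated structure $P'$.

If a $P$-edge at $z$ was deleted on the way to $P'$, then its other endpoint lies in $E_i$. Otherwise $z$ has the same neighbours in $P$ and in $P'$. In that case either $x'$ is one of them, or a further rotation puts one of them in $E_{i+1}$. In all cases $z$ has a $P$-neighbour in $E_{i+1}$. Since $x$ has degree $r-1$ in $P$,
$$|\Gamma(E_i)|\le r|E_{i+1}|-1.$$
By (12), the sets $E_i$ grow strictly until they have size $\ell$, and then at least double until their size exceeds $n/100$. So $|E_{2\ell}|>n/100$. Now fix each of these ends and rotate the other one in the same way. This reaches more than $n^2/20000$ pairs of ends. They cannot all be heavy, which proves the claim.

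So each $H\not\subseteq G$ maps to a structure whose ends form a light pair and whose weight is at least $\varepsilon^{-1}$ times that of $H$. The map is at most $n^{O(\ell)}$-to-one. As $\ell\log n=o(L)$,
$$Z-X\le\varepsilon n^{O(\ell)}\sum_{e\text{ light}}W(e)\le\varepsilon n^{O(\ell)}Z\le n^{-2}Z.\qquad∎$$

## 8. Proof of Theorem 1, parts 1–3

By Lemma 8 we may replace $\log X$ by $\log Z$. Since $\mathbb P(X>0)$ is bounded away from 0, estimates in probability survive the conditioning.

**Expansion in $G(n,p)$.** Define
$$S_1=\sum_e(\xi_e-p),\qquad S_2=\sum_{\{e,f\}:\,|e\cap f|=1}(\xi_e-p)(\xi_f-p),$$
$$\Psi=\log Z-\nu-\frac\alpha dS_1+\frac\beta{d^2}S_2.$$
We have $\mathbb E\Psi=0$ and $D_{xy}S_2=d(\delta_x+\delta_y)+O(1)$. Proposition 3(a) and the Efron–Stein inequality give
$$\|D_e\Psi\|_2=O(d^{-2}),\qquad\|\Psi\|_2=O\big(\sqrt{n/d^3}\big).\tag{13}$$

Expanding $S_2$ about the actual density of $G$ gives the identity
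$$S_2=T(G)+(n-2)S_1^2/N.\tag{14}$$

**Expansion in $G(n,m)$ and at $\tau$.** Fix $p=m/N$ in the definition of $\Psi$. Let $J$ be the set of integers in $[m,m+\sqrt m]$. For each $j\in J$, the graph $G(n,p)$ has exactly $j$ edges with probability $\Omega(m^{-1/2})$. By (13), some $j\in J$ therefore satisfies $\mathbb E|\Psi(G_j)|=O(\sqrt{n/d^3})$. For the same reason,
$$\sum_{i\in J}\mathbb E|\Psi(G_{i+1})-\Psi(G_i)|\le\frac CN\sum_e\sum_{i\in J}\mathbb E|D_e\Psi(G_i)|=O(\sqrt m\,d^{-2}).$$
Hence $\mathbb E|\Psi(G_m)|=O(\sqrt{n/d^3})$.

On $G_m$ we have $S_1=0$ and $S_2=T$. This proves the expansion in part 1. Markov's inequality and Lemma 7 then give the expansion in part 2.

**Gaussian limits.** In $G(n,p)$,
$$\operatorname{Var}S_1=Np(1-p),\qquad\operatorname{Var}S_2=N(n-2)p^2(1-p)^2.$$
Each of $S_1$ and $S_2$ is asymptotically normal when $np\to\infty$ and $\limsup p<1$. For $S_2$, the centred count of two-edge paths, this is Janson's theorem on the orthogonal decomposition of graph statistics; see [12, §6.4]. The standard deviation of $\beta S_2/d^2$ is asymptotic to $\sigma$. That of $\alpha S_1/d$ is asymptotic to $\alpha\sqrt{(1-p)/(2p)}$, which is larger by a factor of order $\sqrt d$. So (13) gives the limit in part 3 for $\log Z$, before conditioning.

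Let $S_i(t)$ denote $S_i$ for the graph $G(t)$ with parameter $t$. Then $S_i(t)/(1-t)^i$ is a martingale in $t$. By Doob's inequality and the variance formulas,
$$S_i(t)-S_i(p)=o_{\mathbb P}\big(\sqrt{\operatorname{Var}S_i(p)}\big),\tag{15}$$
uniformly over any deterministic interval of times $t=(1+o(1))p$. By (14), uniformly over such an interval,
$$T(G(t))=S_2(p)+o_{\mathbb P}(\sqrt n\,d).$$
The $m$-th edge arrives at time $(1+o_{\mathbb P}(1))m/N$, and the $\tau$-th at time $(1+o_{\mathbb P}(1))t_-$. So $\beta T/(d^2\sigma)\Rightarrow\mathcal N(0,1)$ for both $G_m$ and $G_\tau$. Since $\sqrt{n/d^3}=o(\sigma)$, this proves part 2. It also gives the limit in part 1 for $\log Z$, before conditioning.

**Conditioning on $X>0$.** By passing to subsequences, we may assume that $d-\log n-(r-1)\log\log n$ tends to infinity or converges. In the first case $X>0$ whp, and we are done.

In the second case, (15) shows that the normalised statistics are functions of $G(t_-)$, up to $o_{\mathbb P}(1)$. It therefore suffices to show that $\mathbb P(X>0\mid G(t_-))$ converges in probability to a constant.

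By Chebyshev's inequality, whp $G(t_-)$ has $(1+o(1))\log^2n$ isolated vertices and $(1+o(1))\log^3n$ vertices of degree 1. Whp no new edge joins two of these vertices before time $t_+$. Apart from such edges, they gain edges independently. At a time $t$ with $nt=\log n+(r-1)\log\log n+c+o(1)$, the conditional expected number of them with degree less than $r$ is $e^{-c}+o(1)$. So the conditional probability that the minimum degree is at least $r$ tends to $\exp(-e^{-c})$.

This handles $G(n,p)$. It also handles $G(n,m)$, since the $m$-th edge arrives at time $m/N+o_{\mathbb P}(1/n)$. The proof of Theorem 1 is complete. ∎
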